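\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\conj}{c}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\title{Nilradicals of Tambara Functors, One Level at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Spitz proved that the intersection of the prime ideals of a Tambara functor is its collection of nilpotent elements. We give a short proof directly from the basic identities among restrictions, transfers, and norms. It replaces the explicit formulas for generated ideals, and the elementwise criterion for primality, by a recursion over subgroups. It also proves, instead of assuming, that prime ideals are levelwise radical. As consequences, we recover that Nakaoka's radical is computed levelwise and that the Nakaoka spectrum is spectral.
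\end{abstract}

\maketitle

\section{Introduction}

Tambara functors \cite{Tam} take the place of commutative rings when a finite group $G$ acts. A $G$-Tambara functor $T$ has a commutative ring $T(G/H)$, called a \emph{level}, for every subgroup $H\leq G$, and the levels are linked by restrictions, transfers, norms, and conjugations. Nakaoka \cite{Nak12} introduced ideals, products of ideals, and prime ideals in this setting. Products are not formed levelwise, and the levels of a prime ideal need not be prime. Even so, Chan and Spitz showed that the classical description of the nilradical survives \cite[Theorem A]{CS}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{lettertheorem}[Theorem \ref{thm: main}]\label{thm: A}
Let $T$ be a $G$-Tambara functor and $X$ a finite $G$-set. An element of $T(X)$ lies in every prime ideal of $T$ if and only if it is nilpotent.
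\end{lettertheorem}

To explain what is simplified, we recall the proof in \cite{CS}. That nilpotents lie in every prime is quoted from Chan, Mehrle, Quigley, Spitz, and Van Niel \cite[Theorem 4.7]{CMQSV}. The converse uses Zorn's lemma, Nakaoka's criterion for primality in terms of generalized products, and a product formula for pre-ideals. The same product formula shows that a nilpotent element generates a nilpotent ideal \cite[Theorem 4.6]{CS}, which would also give the first inclusion. Both the criterion and the product formula rest on Nakaoka's closed formula for a generated ideal \cite[Proposition 3.4]{Nak12}, which is verified by moving norms past transfers with exponential diagrams.

We use none of these results. In place of a closed formula, we observe that each level of a generated ideal is generated by the given elements, once these are closed under restriction and conjugation, together with the transfers and norms of the lower levels. Now suppose that a power $I^m$ of an ideal vanishes at all proper subgroups of $K$. The transfers from those subgroups annihilate $I^m(G/K)$, by Frobenius reciprocity. The norms of the lower levels of $I$ generate a nilpotent ideal, since norms are multiplicative. If $I$ is generated by a nilpotent element, this forces a higher power to vanish at $K$. No norm of a sum or of a transfer is expanded in this argument. For the converse, Krull's argument for commutative rings applies unchanged when primality is tested on ideals.

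The recursion has a precedent in Nakaoka's construction of the smallest extension of an ideal of the Burnside functor of a cyclic $p$-group \cite[\S3]{Nak14}. Induction over subgroups by means of Frobenius reciprocity is a familiar device for Green functors; compare Th\'evenaz \cite{The}. The prime ideal we obtain from Zorn's lemma is the one chosen in \cite{CS}, and only the check that it is prime is shorter. Our contribution is the use of the recursion to control powers of ideals, in Proposition \ref{prop: nilpotent}.

The main application of Theorem \ref{thm: A} in \cite{CS} concerns the space $\Spec(T)$ of prime ideals.

\begin{lettertheorem}[Theorem \ref{thm: spectral}]\label{thm: B}
For every Tambara functor $T$, the space $\Spec(T)$ is spectral.
\end{lettertheorem}

Heard \cite{Hea} has given a point-free proof of Theorem \ref{thm: B}, which takes the levelwise description of radicals from \cite{CS} as an input. We follow the deduction of Chan and Spitz, and include it to show that the recursion also supplies its remaining ingredient.

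\subsection{Outline}
Section \ref{sec: background} lists the definitions and identities we need. Section \ref{sec: generating} contains the recursion and its application to powers of ideals. Theorem \ref{thm: A} follows in Section \ref{sec: nilpotence}. Section \ref{sec: spectral}, which is not needed for Theorem \ref{thm: A}, proves Theorem \ref{thm: B}.

\subsection{Conventions}
We fix a finite group $G$ and a $G$-Tambara functor $T$. The notation $L<K$ is reserved for proper subgroups. Rings are commutative and unital.

\section{Background}\label{sec: background}

We first state the standard identities which hold in a Tambara functor, and then recall ideals and their products.

\subsection{Tambara functors}

For $L\leq K\leq G$ and $g\in G$ there are maps
\begin{gather*}
\res^K_L\colon T(G/K)\to T(G/L),\qquad \tr^K_L,\ \nm^K_L\colon T(G/L)\to T(G/K),\\
\conj_g\colon T(G/K)\to T(G/gKg^{-1}).
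\end{gather*}
Restrictions and conjugations are ring homomorphisms, transfers are additive, and norms are multiplicative and preserve $0$ and $1$. Each of the four families is functorial, and conjugations commute with the other three. The proof of Theorem \ref{thm: A} uses three further identities; see \cite{Tam}, or \cite[\S1]{Nak12}, where they are written for arbitrary maps of finite $G$-sets.

The \emph{double coset formulas} say that, for $L,M\leq K$ and $a\in T(G/L)$,
\begin{equation}\label{eq: double coset}
\begin{aligned}
\res^K_M\tr^K_L(a)&=\sum_{g\in M\backslash K/L}\tr^M_{M\cap gLg^{-1}}\conj_g\res^L_{g^{-1}Mg\cap L}(a),\\
\res^K_M\nm^K_L(a)&=\prod_{g\in M\backslash K/L}\nm^M_{M\cap gLg^{-1}}\conj_g\res^L_{g^{-1}Mg\cap L}(a).
\end{aligned}
\end{equation}
\emph{Frobenius reciprocity} says that, for $a\in T(G/L)$ and $b\in T(G/K)$,
\begin{equation}\label{eq: Frobenius}
\tr^K_L(a)\,b=\tr^K_L\bigl(a\res^K_L(b)\bigr).
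\end{equation}
The \emph{addition formula} says that, for $a,b\in T(G/L)$,
\begin{equation}\label{eq: addition}
\nm^K_L(a+b)=\sum_U\tr^K_{K_U}\bigl(n_U(a)\,n_{U^c}(b)\bigr).
\end{equation}
Here $U$ runs over representatives of the $K$-orbits of subsets of $K/L$, with stabilizer $K_U$ and complement $U^c$. The element $n_U(a)$ is the product in \eqref{eq: double coset} for $M=K_U$, taken over only those double cosets for which $gL\in U$.

A decomposition $X\cong\coprod_i G/H_i$ of a finite $G$-set gives a ring isomorphism $T(X)\cong\prod_iT(G/H_i)$. The components of $x\in T(X)$ are called its \emph{coordinates}. Thus $x$ is nilpotent exactly when all of its coordinates are.

\subsection{Tambara ideals}

An \emph{ideal} $I$ of $T$ consists of ideals $I(G/K)\subseteq T(G/K)$ preserved by the four families of maps. An element of $T(X)$ belongs to $I$ when its coordinates do. We write $\gen{S}$ for the smallest ideal containing a collection of elements $S$.

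The \emph{product} $IJ$ is the smallest ideal containing $I(G/K)J(G/K)$ for all $K$. An ideal $\mf p\neq T$ is \emph{prime} if $IJ\subseteq\mf p$ implies $I\subseteq \mf p$ or $J\subseteq\mf p$. We set $I^1=I$ and $I^{n+1}=I^nI$. It is immediate that $I^{n+1}\subseteq I^n$, that $I(G/K)^n\subseteq I^n(G/K)$, and that a prime containing $I^n$ contains $I$.

The following fact is well known \cite[\S3.4]{Nak12}.

\begin{lemma}\label{lem: sum}
The levelwise sum $I+J$ of two ideals is an ideal.
\end{lemma}
\begin{proof}
Restrictions, transfers, and conjugations are additive, so we need only consider norms. Take $a\in I(G/L)$ and $b\in J(G/L)$ in \eqref{eq: addition}. The terms with $U\neq\varnothing$ lie in $I$, and the remaining term $\nm^K_L(b)$ lies in $J$.
\end{proof}

\section{Generators and Powers}\label{sec: generating}

In this section we build a generated ideal from the bottom level upward, and then show that its powers vanish in the same order. Of the three identities above, only \eqref{eq: double coset} and \eqref{eq: Frobenius} are used.

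\begin{lemma}\label{lem: recursion}
Let $S$ be a collection of subsets $S(G/K)\subseteq T(G/K)$ which is closed under restriction and conjugation, and let $I=\gen S$. Then the ideal $I(G/K)$ of the ring $T(G/K)$ is generated by
\[
S(G/K)\ \cup\ \bigcup_{L<K}\tr^K_L I(G/L)\ \cup\ \bigcup_{L<K}\nm^K_L I(G/L).
\]
\end{lemma}
\begin{proof}
Define ideals $J(G/K)$ by this rule, with $J$ in place of $I$, recursively on $|K|$. Then $S\subseteq J\subseteq I$, so it suffices to show that $J$ is an ideal of $T$. It is closed under transfers and norms by construction, and under conjugation because the rule is invariant under conjugation.

We prove that $\res^K_MJ(G/K)\subseteq J(G/M)$ by induction on $|K|$. It is enough to check this on generators, and it holds for $S(G/K)$ by hypothesis. If $L<K$ and $a\in J(G/L)$, then all restrictions of $a$ lie in $J$ by induction. Hence every summand and every factor on the right of \eqref{eq: double coset} lies in $J(G/M)$. As the product is nonempty, both $\res^K_M\tr^K_L(a)$ and $\res^K_M\nm^K_L(a)$ lie in $J(G/M)$.
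\end{proof}

\begin{proposition}\label{prop: nilpotent}
Let $S$ be a finite set of nilpotent elements of the rings $T(G/H)$, and let $I=\gen S$. Then $I^n=0$ for some $n$.
\end{proposition}
\begin{proof}
After adjoining the finitely many conjugates of restrictions of its elements, we may assume that $S$ is closed under restriction and conjugation. We show, by induction on $|K|$, that $I^n(G/K)=0$ for all large $n$. This suffices because $G$ has finitely many subgroups.

Choose $m\geq1$ such that $I^m(G/L)=0$ for all $L<K$; when $K$ is trivial, any $m$ will do. Let $\mf a\subseteq T(G/K)$ be the ideal generated by $S(G/K)$ and the sets $\nm^K_LI(G/L)$ for $L<K$. For $a_1,\dots,a_m\in I(G/L)$ we have
\[
\nm^K_L(a_1)\cdots\nm^K_L(a_m)=\nm^K_L(a_1\cdots a_m)=\nm^K_L(0)=0.
\]
Thus $\mf a$ is a finite sum of nilpotent ideals, one for each element of $S(G/K)$ and one for each $L<K$. So $\mf a^r=0$ for some $r$.

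We claim that, for $n\geq m$,
\[
I^{n+1}(G/K)=I^n(G/K)\cdot I(G/K)=I^n(G/K)\cdot\mf a.
\]
For the first equality, apply Lemma \ref{lem: recursion} to the collection of levelwise products $I^n(G/H)I(G/H)$. It is closed under restriction and conjugation, and it generates $I^{n+1}$, which vanishes at every $L<K$. For the second, Lemma \ref{lem: recursion} applied to $S$ says that $I(G/K)$ is generated by $\mf a$ and by transfers from subgroups $L<K$. These transfers annihilate $I^n(G/K)$ by \eqref{eq: Frobenius}, since $\res^K_LI^n(G/K)\subseteq I^n(G/L)=0$.

It follows that $I^{m+r}(G/K)=I^m(G/K)\cdot\mf a^r=0$.
\end{proof}

\section{Nilpotents and Prime Ideals}\label{sec: nilpotence}

We can now prove Theorem \ref{thm: A}, together with \cite[Theorem 4.6]{CS}.

\begin{theorem}\label{thm: main}
For a finite $G$-set $X$ and $x\in T(X)$, the following are equivalent:
\begin{enumerate}
\item $x$ is nilpotent;
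\item $\gen x^n=0$ for some $n$;
\item $x$ belongs to every prime ideal of $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop: nilpotent}, applied to the coordinates of $x$, shows that (1) implies (2). A prime containing $\gen x^n$ contains $x$, so (2) implies (3).

Suppose that (1) fails, and let $y\in T(G/H)$ be a coordinate of $x$ which is not nilpotent. The zero ideal contains no power of $y$, and the union of a chain of ideals is an ideal. By Zorn's lemma, there is an ideal $\mf p$ maximal among those containing no power of $y$. In particular $\mf p\neq T$. If $I,J\not\subseteq\mf p$, then Lemma \ref{lem: sum} and maximality give $y^i\in\mf p(G/H)+I(G/H)$ and $y^j\in\mf p(G/H)+J(G/H)$ for some $i$ and $j$. Hence
\[
y^{i+j}\in\mf p(G/H)+I(G/H)J(G/H),
\]
and so $IJ\not\subseteq\mf p$. Thus $\mf p$ is a prime which does not contain $x$, and (3) fails.
\end{proof}

Nakaoka's \emph{radical} $\sqrt I$ consists of the elements $x$ with $\gen x^n\subseteq I$ for some $n$. We recover its description in \cite[Corollary 4.7]{CS}, and with it \cite[Theorem 4.7]{CMQSV}.

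\begin{corollary}\label{cor: radical}
For every ideal $I$, the radical $\sqrt I$, the levelwise radical of $I$, and the intersection of the primes containing $I$ coincide. In particular, prime ideals are levelwise radical.
\end{corollary}
\begin{proof}
The levelwise quotient $T/I$ is a Tambara functor \cite[Proposition 2.6]{Nak12}. Images and preimages of ideals under $T\to T/I$ are ideals, so taking images commutes with generating ideals and with products. The primes of $T/I$ therefore correspond to the primes of $T$ containing $I$. Now apply Theorem \ref{thm: main} to $T/I$.
\end{proof}

\section{The Nakaoka Spectrum}\label{sec: spectral}

The closed subsets of $\Spec(T)$ are the sets $V(I)=\{\mf p: I\subseteq\mf p\}$. The open sets $D(x)=\{\mf p: x\notin\mf p\}$, for $H\leq G$ and $x\in T(G/H)$, thus form a basis. By Hochster's theorem \cite{Hoc}, a space is homeomorphic to the spectrum of a ring if and only if it is quasi-compact and sober, and its quasi-compact opens form a basis closed under binary intersection. Such a space is called \emph{spectral}.

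To handle intersections we need one direction of Nakaoka's criterion \cite[Corollary 4.5]{Nak12}, which we derive from the results above. For $x\in T(G/H)$, let $M_x(G/K)$ be the finite set of elements $\nm^K_L(s)$, where $L\leq K$ and $s\in T(G/L)$ is a conjugate of a restriction of $x$.

\begin{lemma}\label{lem: criterion}
If a prime $\mf p$ contains $M_x(G/K)M_y(G/K)$ for all $K$, then it contains $x$ or $y$.
\end{lemma}
\begin{proof}
Let $\tau_K=\sum_{L<K}\tr^K_LT(G/L)$, which is an ideal of $T(G/K)$ by \eqref{eq: Frobenius}. We first recall why $\nm^K_L$ induces a ring homomorphism $T(G/L)/\tau_L\to T(G/K)/\tau_K$. It is additive modulo $\tau_K$ by \eqref{eq: addition}, since the only $K$-stable subsets of $K/L$ are $\varnothing$ and $K/L$. For $M<L$, Tambara's distributive law \cite{Tam} says that $\nm^K_L\tr^L_M(a)$ is a sum of transfers from the stabilizers in $K$ of set-theoretic sections of $K/M\to K/L$. No section is equivariant, so this sum lies in $\tau_K$.

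Since $\nm^K_LM_x(G/L)\subseteq M_x(G/K)$, Lemma \ref{lem: recursion} and induction on $|K|$ now show that $\gen x(G/K)$ is contained in the ideal generated by $M_x(G/K)$ and $\tau_K$. The same holds for $y$.

It remains to prove that every $z\in\gen x(G/K)\gen y(G/K)$ lies in $\mf p$, for then $\gen x\gen y\subseteq\mf p$. By the previous paragraph, $z=u+t$ with $u\in\mf p(G/K)$ and $t\in\tau_K$. By induction on $|K|$, the restrictions of $z$ to proper subgroups lie in $\mf p$, so $zt\in\mf p$ by \eqref{eq: Frobenius}. Thus $z^2=zu+zt\in\mf p$, and $z\in\mf p$ by Corollary \ref{cor: radical}.
\end{proof}

The rest of the argument is as in \cite[\S5]{CS}. Sobriety and the quasi-compactness of $\Spec(T)$ were first proved in \cite[Theorem A]{CMQSV}.

\begin{theorem}\label{thm: spectral}
The space $\Spec(T)$ is spectral.
\end{theorem}
\begin{proof}
By Corollary \ref{cor: radical}, we have $D(x)\subseteq\bigcup_iD(y_i)$ if and only if some power of $x$ lies in the ideal generated by the $y_i$. That ideal is the directed union of the ideals generated by finitely many $y_i$, so $D(x)$ is quasi-compact. This applies to $\Spec(T)=D(1)$, where $1\in T(G/G)$. It also shows that the quasi-compact opens are the finite unions of sets $D(x)$.

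By Lemma \ref{lem: criterion} and the inclusions $M_x\subseteq\gen x$ and $M_y\subseteq\gen y$, the set $D(x)\cap D(y)$ is the union of the finitely many $D(ab)$ with $K\leq G$, $a\in M_x(G/K)$, and $b\in M_y(G/K)$. Hence the quasi-compact opens are closed under binary intersection.

Finally, let $C$ be a nonempty irreducible closed set and let $\mf q$ be the intersection of its members, so that $\mf q\neq T$ and $C=V(\mf q)$. If $IJ\subseteq\mf q$, then $C\subseteq V(I)\cup V(J)$, and irreducibility gives $I\subseteq\mf q$ or $J\subseteq\mf q$. So $\mf q$ is prime. Since the closure of a point $\mf p$ is $V(\mf p)$, the prime $\mf q$ is the unique generic point of $C$.
\end{proof}

\end{document}
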